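# A short proof of the hierarchy of hereditary sorting operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jelínek, Opler and Pekárek proved that the worst-case sorting time of a hereditary permutation class lies in one of five ranges, and they characterized the classes in each range. We give a short proof of the whole theorem. One elementary approximation lemma replaces their use of grid classes, surfaces and treewidth, and the classification of composition-closed classes is no longer needed. In a separate final section, the same lemma improves their bound $\Omega(\sqrt n)$ to $\Omega(\sqrt n\log n)$, which we show is best possible.

## 1. The theorem

A *pattern* of a permutation is a permutation order-isomorphic to one of its subsequences. A *class* is a set of permutations closed under taking patterns. For a class $\mathcal C$, let $w(n)=\mathrm{wst}(\mathcal C;n)$ be the least $t$ such that every permutation of $[n]=\{1,\dots,n\}$ is a product of at most $t$ members of $\mathcal C$ of length $n$. Put $w(n)=\infty$ if there is no such $t$.

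Write $\iota_n=12\dots n$ and $\delta_n=n\dots21$. The *complement* of a permutation $\sigma$ of length $n$ is $\delta_n\sigma$. The *direct sum* $\alpha\oplus\beta$ places $\beta$ to the right of and above $\alpha$. The *skew sum* $\alpha\ominus\beta$ places it to the right and below. The *rotations* are the permutations $\iota_a\ominus\iota_b$ with $a,b\ge0$. Rotations and their complements are called *dihedral*.

The characterization uses three notions from [JOP], which we state in equivalent forms.

* A class is **degenerate** if one of the following holds.
  * (D1) All its sufficiently long members are dihedral.
  * (D2) For some $k\ge1$, every member of length greater than $2k$, or its complement, has the form $\alpha\oplus\iota_a\oplus\beta$ with $|\alpha|=|\beta|=k$.
* The **reduced inversion number** $\operatorname{rin}(\sigma)$ is the least number of adjacent transpositions in a factorization of $\sigma$ into adjacent transpositions and dihedral permutations. It is at most the number of inversions. Multiplying on either side by a dihedral permutation does not change it.
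* The family $\mathfrak X$ consists of twelve classes. Eight are the *juxtapositions*: the four classes of concatenations of two monotone sequences with prescribed directions, and their inverses. The others are the class $\mathcal L$ of direct sums of decreasing permutations, the class $\mathcal{PBT}$ of direct sums of rotations, and the complements of these two. A class is **$\mathfrak X$-avoiding** if it has none of the twelve as a subclass.

**Theorem 1** (Jelínek, Opler, Pekárek [JOP]). *Let $\mathcal C$ be a class.*

1. *If $\mathcal C$ is degenerate, then $w(n)=\infty$ for all large $n$.*
2. *If $\mathcal C$ is not degenerate and $\operatorname{rin}$ is bounded on $\mathcal C$, then $w(n)=\Theta(n^2)$.*
3. *If $\mathcal C$ is $\mathfrak X$-avoiding and $\operatorname{rin}$ is unbounded on $\mathcal C$, then $\Omega(\sqrt n)\le w(n)\le O(n)$.*
4. *If $\mathcal C$ is not $\mathfrak X$-avoiding and omits some permutation, then $\Omega(\log n)\le w(n)\le O(\log^2n)$.*
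5. *If $\mathcal C$ contains all permutations, then $w(n)=1$ for $n\ge2$.*

Every class satisfies one of the five hypotheses. The conclusions are incompatible, so it satisfies exactly one.

### Previous work

To my knowledge, the proof in [JOP] is the only one so far.

* Its quadratic and linear upper bounds use the Atkinson–Beals classification of composition-closed classes [AB], the structure theorem for polynomial classes [HoV], and case analyses of gridding matrices.
* Its $\Omega(\sqrt n)$ bound, the hardest part, starts from two structure theorems of Vatter. It then draws a "sorting diagram" on a surface with handles and cross-caps, bounds treewidth in terms of genus and crossings, and invokes the existence of permutations of linear treewidth.

Kozma [Ko] recently proved that $\mathcal L$ has sorting time $\Theta(\log^2 n)$, so the upper bound in case 4 is sharp. For case 3, [JOP] ask whether any $\mathfrak X$-avoiding class has $w(n)=o(n)$.

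### What is new

Sections 2–6 prove Theorem 1 without any of the tools just listed. The key is Lemma 3: every member of an $\mathfrak X$-avoiding class agrees, up to bounded error on each prefix, with a rearrangement of boundedly many blocks. The $\Omega(\sqrt n)$ bound follows by counting intervals. The zero-error case of the same lemma gives the linear and quadratic upper bounds.

We quote only three results in that proof.

* **Erdős–Szekeres** [ES]: every sequence of $q^2$ distinct numbers has a monotone subsequence of length $q$.
* **Odd–even sort** [Ha]: $n$ rounds of disjoint adjacent swaps suffice to sort $n$ items.
* **Marcus–Tardos** [MT]: a class that omits some permutation has at most $c^n$ members of length $n$, for some constant $c$. As in [JOP], this is used only for the $\Omega(\log n)$ bound.

The parts of the original proof that were already short (Lemma 2 and the bounds in Section 6) follow [JOP] and are reproved here. The idea of simulating odd–even sort in Proposition 6 is also theirs.

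Section 7, which is not needed for Theorem 1, raises the lower bound in case 3 to $\Omega(\sqrt n\log n)$ and gives a class attaining it. This answers the question above affirmatively.

## 2. Conventions and algorithms

View $\sigma$ as a move on a line of $n$ tokens that sends the token in position $i$ to position $\sigma(i)$. The *cost* of a move is the least number of members of $\mathcal C$ whose product it is. We use two simple rules.

**Symmetry.** The number of steps in which a set of moves sorts is unchanged if all the moves are inverted, or if all are conjugated by one permutation.

**Mirror rule.** If $\sigma\in\mathcal C$ has a decreasing subsequence of length $n$, then $\delta_n\in\mathcal C$. Every length-$n$ pattern of the complement of $\sigma$ then costs at most 2. So we may use the complement in place of $\sigma$, losing a factor of 2.

A line of $n$ tokens can be sorted by any of the following:

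* at most $n^2$ adjacent transpositions;
* at most $n$ *insertions* $(1\ominus\iota_a)\oplus\iota_b$ (insert the first token into the sorted suffix);
* at most $2n$ *prefix reversals* $\delta_a\oplus\iota_b$ (bring the largest misplaced token to the front, then to its place);
* at most $n$ members of the class $\mathcal F$ of direct sums of copies of $1$ and $21$ (odd–even sort).

**Lemma 2.** *Every class in $\mathfrak X$ has $w(n)=O(\log^2n)$.*

*Proof.* Call a concatenation of two increasing sequences a *riffle*. An inverse riffle moves any chosen set of tokens to the front, keeping the order within both parts. So radix sort takes $\lceil\log_2n\rceil$ inverse riffles, and by symmetry that many riffles also suffice.

Now prescribe directions for the two parts. Given a riffle $\sigma$, let $\mu$ reverse in place the parts that should be decreasing. Then $\sigma=(\sigma\mu)\mu$, and both factors have the prescribed directions. With symmetry, this handles all eight juxtapositions.

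A member of $\mathcal{PBT}$ swaps disjoint pairs of adjacent blocks. Label the smaller half of the tokens 0 and the rest 1. The resulting word has the form $0\cdots0\,U_1\cdots U_p\,1\cdots1$, where each $U_i$ is a nonempty block of 1s followed by a nonempty block of 0s. Swapping the two blocks in each of $U_1,U_3,\dots$ replaces $p$ by $\lfloor p/2\rfloor$. So $O(\log n)$ steps separate the halves. Recursing on both halves simultaneously sorts in $O(\log^2n)$ steps.

Two steps of $\mathcal L$ simulate one of $\mathcal{PBT}$: reverse both blocks of each pair, then reverse their union. The mirror rule handles the two complements. ∎

## 3. The approximation lemma

A *segment* of a permutation is a sequence of entries in consecutive positions. A *strip* is a segment of the form $v,v+1,\dots,v+\ell$ or $v,v-1,\dots,v-\ell$, with $\ell\ge0$. For $|\alpha|=|\beta|=m$, call $\alpha\ominus\beta$ an *$m$-fall* and $\alpha\oplus\beta$ an *$m$-rise*.

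Write $\sigma[j]=\{\sigma(1),\dots,\sigma(j)\}$. Let $r(A)$ be the number of *runs* (maximal intervals) of a set $A$ of integers.

**Lemma 3.** *Let $m,k\ge1$. Suppose that $\mathcal C$ contains no juxtaposition, and that no member of $\mathcal C$ is a direct sum of $k$ $m$-falls or a skew sum of $k$ $m$-rises. Then there is a constant $K$ with the following property. For every $\sigma\in\mathcal C$ there is a permutation $\hat\sigma$ of the same length that is a concatenation of at most $K$ strips and satisfies*

$$|\sigma[j]\mathbin\triangle\hat\sigma[j]|\le 2(m-1)\quad\text{for all }j.\tag{1}$$

*In particular, if $m=1$ then $\hat\sigma=\sigma$.*

The case $m=1$ is essentially known [HuV, HoV], and Step 1 below is the standard argument about alternations from [HuV].

*Proof.* **Step 1: there is a constant $c\ge1$ such that all sets $\sigma[j]$ and $\sigma^{-1}[j]$, for $\sigma\in\mathcal C$, have at most $c$ runs.**

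Suppose $\sigma[j]$ has more than $q^4$ runs. Then there are values $u_1<v_1<\dots<u_{q^4}<v_{q^4}$ with every $u_i$ in the first $j$ positions and every $v_i$ later. Two applications of Erdős–Szekeres leave $q$ pairs $(u_i,v_i)$ such that the $u$'s appear in monotone order and so do the $v$'s. Choosing one value from each pair produces every length-$q$ member of some juxtaposition.

If this happened for all $q$, one juxtaposition would occur for infinitely many $q$ and so be contained in $\mathcal C$. The same argument applies to inverses.

**Step 2: cutting $\sigma$.** Call a segment *mixed* if it contains both an $m$-fall and an $m$-rise as patterns. Repeatedly cut off the shortest mixed initial segment of $\sigma$. This gives mixed segments $S_1,\dots,S_N$ and an unmixed remainder. We claim that $N<2ck^2$.

The *span* of $S_i$ is the real interval from its least to its greatest value. If the span contains $v+\frac12$ for an integer $v$, then $S_i$ has two adjacent positions of which exactly one lies in $\sigma^{-1}[v]$. By Step 1, each half-integer therefore lies in at most $2c$ spans.

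Select the span with the lowest top $h$, remove all spans meeting it, and repeat. The spans removed in one round all contain $h-\frac12$. So we select at least $N/(2c)$ pairwise disjoint spans.

If $N\ge2ck^2$, Erdős–Szekeres now gives $k$ segments such that each lies entirely above the previous one, or each lies entirely below it. Take an $m$-fall from each in the first case, and an $m$-rise from each in the second. Either contradicts the hypothesis, which proves the claim.

Splitting off the last entry of each $S_i$ cuts $\sigma$ into at most $2N+1\le4ck^2$ unmixed segments.

**Step 3: sorting the segments.** Form $\hat\sigma$ by sorting each of these segments, increasingly if it has no $m$-fall and decreasingly otherwise. The value set of a segment has the form $\sigma[j]\setminus\sigma[i]$, so it has at most $2c$ runs. Hence $\hat\sigma$ consists of at most $K=8c^2k^2$ strips.

The sets $\sigma[j]$ and $\hat\sigma[j]$ can differ only in values of the segment containing position $j$. Suppose this segment has no $m$-fall; the other case is symmetric. Let $j$ be its $p$-th position. If $d$ of its first $p$ entries are not among its $p$ smallest, then $d$ of its $p$ smallest entries come later. These $2d$ entries make up $\sigma[j]\mathbin\triangle\hat\sigma[j]$, and they form a $d$-fall. Thus $d\le m-1$. ∎

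## 4. The square-root lower bound

**Proposition 4.** *An $\mathfrak X$-avoiding class satisfies the hypotheses of Lemma 3 for some $m$ and $k$, and has $w(n)=\Omega(\sqrt n)$.*

*Proof.* Consider the direct sum of $q$ copies of $\delta_q$, and the direct sum of $q$ copies of $\iota_q\ominus\iota_q$. Any given member of $\mathcal L$ is a pattern of the first for all large $q$, and likewise for $\mathcal{PBT}$ and the second. So for some $q$, the class $\mathcal C$ contains neither of these two permutations nor their complements.

By Erdős–Szekeres, every $q^2$-fall contains $\delta_q$ or $\iota_q\ominus\iota_q$. Hence no direct sum of $2q$ such falls lies in $\mathcal C$. The complementary argument applies to rises. So Lemma 3 holds with $m=q^2$ and $k=2q$.

Suppose a product $\sigma_t\cdots\sigma_1$ of members of $\mathcal C$ maps $A_0=B_0=\{1,\dots,\lfloor n/2\rfloor\}$ onto the even numbers in $[n]$. We follow the true set and its approximation:

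$$A_i=\sigma_i(A_{i-1}),\qquad B_i=\hat\sigma_i(B_{i-1}).$$

Since $\hat\sigma_i$ has at most $K$ strips, it adds at most $K$ runs. So $r(B_i)\le1+Ki$.

Any set $B$ is a symmetric difference of $2r(B)$ prefixes $[j]$. Thus (1) gives $|\sigma(B)\mathbin\triangle\hat\sigma(B)|\le4m\,r(B)$. Comparing both $A_i$ and $B_i$ with $\sigma_i(B_{i-1})$, we get

$$|A_i\mathbin\triangle B_i|\le|A_{i-1}\mathbin\triangle B_{i-1}|+4m(1+Kt).$$

Adding or deleting one element adds at most one run to a set. Therefore

$$\lfloor n/2\rfloor=r(A_t)\le r(B_t)+|A_t\mathbin\triangle B_t|\le(1+Kt)(1+4mt),$$

and $t=\Omega(\sqrt n)$. ∎

## 5. The linear and quadratic upper bounds

If $\mathcal C$ contains a juxtaposition, $\mathcal F$, or the complement of $\mathcal F$, then $w(n)=O(n)$ by Section 2, and both propositions below hold. Otherwise Lemma 3 applies with $m=1$. So in this section we may assume that **every member of $\mathcal C$ is a concatenation of at most $K$ strips.**

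Fix $n\ge3$, and call a strip *long* if it has at least $n$ entries. Two entries are *inverted* if they form the pattern 21. An entry outside a strip is inverted with all of the strip or with none of it.

To *anchor* $\sigma$ at a strip $P$, shift positions and values cyclically so that $P$ occupies the first positions and the least values. Strips disjoint from $P$ remain strips with the same direction. The pattern formed by any set of entries, including $\sigma$ itself, is multiplied on both sides by rotations.

**Proposition 5.** *If $\operatorname{rin}$ is unbounded on $\mathcal C$, then $w(n)=O(n)$.*

*Proof.* Take $\sigma\in\mathcal C$ with $\operatorname{rin}(\sigma)>(Kn)^2$, and cut it into at most $K$ strips. Fewer than $Kn$ entries lie outside the long strips. Since $\sigma$ has more than $(Kn)^2$ inversions, some strip $P$ is long.

Suppose two long strips have opposite directions. Together they contain every prefix reversal of length $n$, up to multiplication by $\delta_n$ on one or both sides. As $\delta_n\in\mathcal C$, each prefix reversal costs at most 3, and $w(n)\le6n$.

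Otherwise, by the mirror rule, assume that all long strips increase. Let $\sigma'$ be $\sigma$ anchored at $P$. It has the same $\operatorname{rin}$, and hence more than $(Kn)^2$ inversions. So some long strip $Q$ is inverted in $\sigma'$ with an entry $x\notin Q$.

Regarded as three points, $P,Q,x$ form the pattern 132 in $\sigma'$, with $P$ as the 1. Rotations of length 3 are even permutations, so these three points also form an odd pattern in $\sigma$.

*If $P$ and $Q$ are not inverted in $\sigma$*, this pattern is 213 or 132, and $x$ belongs to its only inversion. Then $\sigma$ contains all the length-$n$ members of one of the four families

$$(1\ominus\iota_a)\oplus\iota_b,\qquad(\iota_a\ominus1)\oplus\iota_b,\qquad\iota_b\oplus(\iota_a\ominus1),\qquad\iota_b\oplus(1\ominus\iota_a).$$

These are the insertions, their inverses, and the conjugates of those two families by $\delta_n$. By symmetry, each family sorts in $n$ steps.

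*If $P$ and $Q$ are inverted in $\sigma$*, together they contain every rotation of length $n$. So every length-$n$ pattern of $\sigma'$ is a product of three patterns of $\sigma$. The previous case applies to $\sigma'$.

Including the factor 2 from the mirror rule, we again have $w(n)\le6n$. ∎

**Proposition 6.** *If $\mathcal C$ is not degenerate, then $w(n)=O(n^2)$.*

*Proof.* Consider $1\ominus\iota_n$ and $\iota_n\ominus1$, together with their complements $1\oplus\delta_n$ and $\delta_n\oplus1$.

**Case 1: none of these four lies in $\mathcal C$.** Take $\sigma\in\mathcal C$ violating (D2) for $k=Kn$. Its first $k$ positions contain a long strip $P$, and its last $k$ positions contain a long strip $Q$. By the mirror rule, assume that $P$ increases.

Since $\sigma$ avoids $1\ominus\iota_n$ and $\iota_n\ominus1$, nothing is inverted with $P$. Hence $Q$ lies above $P$. Since $\sigma$ avoids $1\oplus\delta_n$, the strip $Q$ increases, and so nothing is inverted with $Q$ either.

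Some entry outside the first $k$ and last $k$ positions belongs to an inversion, or else $\sigma$ would have the form in (D2). This inversion must lie between $P$ and $Q$. So $\sigma$ contains $\iota_n\oplus21\oplus\iota_n$, and every adjacent transposition costs at most 2.

**Case 2: one of the four lies in $\mathcal C$.** Then one of the two rotations $i\mapsto i\pm1\pmod n$ costs at most 2. Call it $\rho$.

Since (D1) fails, there is a non-dihedral $\sigma\in\mathcal C$ of length at least $Kn$. It has a long strip $P$, which we may assume increases by the mirror rule. When anchored at $P$, the permutation $\sigma$ is not the identity, so it has an inverted pair $x,y$ outside $P$.

Let $\tau$ be the pattern formed in $\sigma$ by $x$, $y$ and $n-2$ entries of $P$. It equals $\iota_{n-2}\oplus21$ multiplied on both sides by rotations. Thus $\tau=\rho^e\theta$, where $\theta$ swaps the two cyclically adjacent positions of $x$ and $y$ in $\tau$. At every other position $i$ we have $\rho^e(i)=\tau(i)$ and $|\tau(i)-i|\le2$, so we may take $|e|\le2$. Hence $\rho^2\theta=\rho^{2-e}\tau$ costs at most 10.

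It remains to sort with $\rho$ and $\rho^2\theta$. After conjugating both by a dihedral permutation, we may assume that $\rho(i)=i-1$ and $\theta=(1\;2)$. Then $\rho$ moves the first token to the end, and $\rho^2\theta$ moves the first two tokens to the end in swapped order. One pass through the line performs any given member of $\mathcal F$ in at most $n$ such moves. Odd–even sort gives $w(n)\le10n^2$. ∎

## 6. Proof of Theorem 1

The upper bounds in cases 2, 3 and 4 are Proposition 6, Proposition 5 and Lemma 2. The lower bound in case 3 is Proposition 4, and case 5 is trivial. Three lower bounds remain.

*Case 1.* Let $n$ be large. Under (D1), all moves lie in the dihedral group. Under (D2), all moves preserve the set $\{k+1,\dots,n-k\}$. In either case they do not generate the symmetric group.

*Case 2.* Suppose $\operatorname{rin}\le M$ on $\mathcal C$. Let $d$ be the distance on the cycle $\mathbb Z_n$, and put

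$$\lambda(\pi)=\sum_{i\in\mathbb Z_n}d(\pi(i),\pi(i+1)).$$

Left multiplication by a dihedral permutation preserves $\lambda$. Left multiplication by an adjacent transposition changes it by at most 4. The identity has $\lambda=n$, while the average of $\lambda$ over all permutations is at least $n^2/4$. So $n+4M\,w(n)\ge n^2/4$.

*Case 4.* By Marcus–Tardos, $n!\le(c^n+1)^{w(n)}$. So $w(n)=\Omega(\log n)$. ∎

## 7. Supplement: the sharp lower bound in case 3

**Theorem 7.**

*(a) Every $\mathfrak X$-avoiding class has $w(n)=\Omega(\sqrt n\log n)$.*

*(b) The class consisting of $\mathcal F$ and all prefix reversals is $\mathfrak X$-avoiding and has $w(n)=\Theta(\sqrt n\log n)$.*

*Proof.* Ignoring one token shows that $w(n)\le w(n+1)$ for every class. So we may assume $n=s^2$, where $s\ge2$ is a power of two. Split the positions into $s$ *rows*, each of $s$ consecutive positions. Logarithms are in base 2.

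**(a)** Lemma 3 applies by Proposition 4. Write each move as $\sigma=\hat\sigma\varepsilon$. By (1), $\varepsilon$ carries fewer than $m$ tokens in each direction across any gap between adjacent positions.

Imagine that the tokens sit on a line of tiles. First $\varepsilon$ slides the tokens along the tiles. Then $\hat\sigma$ rearranges the tiles together with their tokens. It separates at most $K-1$ pairs of neighbouring tiles and creates at most $K-1$ new pairs.

Consider an *epoch* of at most $s$ steps. Cut its initial line of tiles between two neighbours if they are separated at some time in the epoch, or if they lie in different rows at its start or at its end. This gives at most $(K+1)s$ *pieces*. Each piece always occupies an interval of positions. It lies within one row at the start and within one row at the end.

Join two pieces by an edge if they are neighbours at some time in the epoch. This graph has no isolated vertices and at most $(K+1)s+(K-1)s=2Ks$ edges. As a token slides, the sequence of pieces it visits is a walk in the graph. All tokens together leave any one piece at most $2ms$ times.

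Choose a token uniformly at random. Let $W$ be its walk, $Z$ its first piece, and $R,R'$ its rows at the start and end of the epoch. We bound the conditional entropy $H(R'\mid R)$.

Compare $W$ with the random walk from $Z$ that, at each vertex, stops with probability $\frac12$ and otherwise moves to a uniformly chosen neighbour. Entropy is at most cross-entropy (Gibbs' inequality), and $\log(2d)\le d$ for integers $d\ge1$. Hence

$$H(W\mid Z)\le1+\frac{2ms}{n}\sum_v\log(2\deg v)\le1+\frac{2m}{s}\cdot4Ks=1+8mK.$$

The row $R$ is uniform and is determined by $Z$, so $H(Z\mid R)=H(Z)-\log s\le\log(K+1)$. The row $R'$ is determined by $W$. Therefore

$$H(R'\mid R)\le H(Z\mid R)+H(W\mid Z)\le\gamma,\qquad\text{where }\gamma=\log(K+1)+1+8mK.$$

Suppose $t$ steps perform the matrix transposition $(a-1)s+b\mapsto(b-1)s+a$, for $a,b\in[s]$. Split them into $e=\lceil t/s\rceil$ epochs, and let $R_i$ be the row of the random token after $i$ epochs. The rows $R_0$ and $R_e$ are independent and uniform, so

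$$\log s=H(R_e\mid R_0)\le\sum_{i=1}^eH(R_i\mid R_{i-1})\le\gamma\lceil t/s\rceil.$$

Thus $t=\Omega(s\log s)$. (Entropy bounds for matrix transposition go back to Floyd [Fl], and one is also used in [Ko].)

**(b)** This class is a proper subclass of $\mathcal L$, since it omits 1432. It contains neither 231 nor 312, whereas every class in $\mathfrak X$ other than $\mathcal L$ contains one of them. So it is $\mathfrak X$-avoiding, and (a) gives the lower bound.

For the upper bound, number the positions $0,\dots,n-1$ in binary. By Beneš's theorem [Be], every permutation is a product of $2\log n-1$ layers. Each layer, for one fixed bit, swaps some pairs of positions that differ only in that bit. For each layer we can therefore pair up the rows so that every swap stays within a pair of rows.

Treating rows as single tokens, make the paired rows adjacent with at most $2s$ prefix reversals. Some rows may be reversed, which does no harm. Perform the required swaps of tokens in all pairs simultaneously, using $2s$ rounds of odd–even sort. Then undo the reversals. Each layer costs at most $6s$, so $w(n)=O(\sqrt n\log n)$. ∎

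The class $\mathcal F$ has sorting time $\Theta(n)$, since it moves each token by at most one place per step. The juxtapositions have sorting time $\Theta(\log n)$. With Theorem 7 and [Ko], both ends of both ranges in the improved hierarchy are therefore attained.

## References

[AB] M. D. Atkinson and R. Beals, Permutation involvement and groups, *Q. J. Math.* 52 (2001), 415–421.

[Be] V. E. Beneš, *Mathematical Theory of Connecting Networks and Telephone Traffic*, Academic Press, 1965.

[ES] P. Erdős and G. Szekeres, A combinatorial problem in geometry, *Compositio Math.* 2 (1935), 463–470.

[Fl] R. W. Floyd, Permuting information in idealized two-level storage, in *Complexity of Computer Computations*, Plenum, 1972, 105–109.

[Ha] A. N. Habermann, *Parallel neighbor-sort (or the glory of the induction principle)*, technical report, Carnegie Mellon University, 1972.

[HoV] C. Homberger and V. Vatter, On the effective and automatic enumeration of polynomial permutation classes, *J. Symbolic Comput.* 76 (2016), 84–96.

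[HuV] S. Huczynska and V. Vatter, Grid classes and the Fibonacci dichotomy for restricted permutations, *Electron. J. Combin.* 13 (2006), R54.

[JOP] V. Jelínek, M. Opler and J. Pekárek, The hierarchy of hereditary sorting operators, *Proc. SODA 2024*; arXiv:2311.08727.

[Ko] L. Kozma, Sorting by block-reversals: closing the gap, arXiv:2611.25842 (2026).

[MT] A. Marcus and G. Tardos, Excluded permutation matrices and the Stanley–Wilf conjecture, *J. Combin. Theory Ser. A* 107 (2004), 153–160.
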